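\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remarks}[proposition]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
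\newcommand{\ul}{\underline}

\begin{document}

\title[Braidings on derived categories of bimodules]
{Braidings on derived categories of bimodules, Azumaya algebras and monomorphisms of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18M15, 16H05, 16E45, 14F08, 55P43}
\keywords{braided category, derived Azumaya algebra, canonical R-matrix, idempotent algebra, monomorphism of schemes}

\begin{abstract}
Let $A$ be a dg algebra or a ring spectrum over a commutative base $k$. We prove that the derived category of $A$-bimodules is braided if and only if $A$ has a canonical R-matrix up to homotopy. The braiding is then unique, and it extends uniquely to a coherent symmetry. Over an arbitrary noetherian ring $k$ we classify the braided categories that arise. They correspond bijectively to germs of reduced finite type monomorphisms $T\to\Spec k$ along subsets of $T$ stable under generization, and $A$ is an Azumaya algebra over the formal completion along this germ. Equivalently, we classify the idempotent $k$-linear categories with a compact generator. A nodal curve yields one whose base is bijective, but not isomorphic, to $\Spec k$. For $E_n$-local ring spectra the same problem is solved by families of disjoint intervals in $\{0,\dots,n\}$.
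\end{abstract}

\maketitle

\section*{Introduction}

The derived category $\Bb_A$ of bimodules over a dg algebra or a ring spectrum $A$ is one of the basic monoidal categories of noncommutative geometry: it is the category of linear endofunctors of $D(A)$, and it includes the convolution categories of Fourier--Mukai kernels. The problem of describing the braidings on a category of bimodules was raised, for ordinary algebras and ordinary bimodules, by Agore, Caenepeel and Militaru \cite{ACM}. They encoded a braiding by a canonical R-matrix in $A\ot A\ot A$, and showed that it is a symmetry. They found two sources of examples, Azumaya algebras and epimorphisms out of the ground ring, and obtained a classification for commutative algebras and for finite dimensional algebras over a field. See \cite{SS} for recent work in that setting. In this paper we solve the problem for $\Bb_A$, over every noetherian ring and for ring spectra of bounded chromatic height, with no finiteness hypothesis on $A$.

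Two things change in the derived setting. A braiding now involves infinitely many coherence conditions, and the examples are different. The $\ZZ$-algebra $\ZZ/p$ is braided in the sense of \cite{ACM}, but not in the derived sense. Its place is taken by the derived endomorphism algebra
$$A=\End_\ZZ(\ZZ/p),$$
for which $\Bb_A$ is the category of $p$-complete complexes (Example~\ref{ex:p}).

Our first result, Theorem~\ref{th:general}, holds over any base and settles the coherence problem. If the equations of \cite{ACM} can be solved up to homotopy, then $\Bb_A$ has a unique braiding, and a unique $\EE_m$-structure for every $2\le m\le\infty$. This happens exactly when $\Bb_A$ is an idempotent algebra among $k$-linear categories. Every idempotent algebra with a compact generator occurs. Idempotent algebras among categories are the categorical counterpart of epimorphisms of rings, so we are led to classify them.

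Our main result, Theorem~\ref{th:main}, does this over a noetherian ring $k$. Take a reduced scheme $T$ with a finite type monomorphism $T\to\Spec k$, and a subset $Z\subset T$ stable under generization. Let $\Dd(T,Z)$ be the derived category of the formal completion of $\Spec k$ along $T$, localized at $Z$. We prove that $\Bb_A$ is braided if and only if $A$ is an Azumaya algebra over some $\Dd(T,Z)$. The germ of $T$ along $Z$ is determined by $A$, and every germ occurs. The answer is not given by subsets of $\Spec k$, as it is in Neeman's classification of localizing subcategories \cite{Ne}. One must also specify, at each point, which analytic branches pass through it. Over a nodal curve there is a braided algebra that has full support and sees only one of the two branches at the node (Example~\ref{ex:node}). Over a field we obtain a characterization of graded matrix algebras over central division algebras among all dg algebras. Over $\ZZ$ we obtain a derived counterpart of the list of solid rings of Bousfield and Kan \cite{BK}.

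The proof attaches to $A$ the supports of its completions, and shows that these form a complete invariant of $\Bb_A$ (Theorem~\ref{th:compare}). The argument also works over Lubin--Tate spectra. This gives our last result, Theorem~\ref{th:chromatic}: an $E_n$-local ring spectrum is braided if and only if it is Azumaya over a product of categories of $K(a)\vee\dots\vee K(b)$-local spectra, for disjoint intervals $[a,b]$.

Derived Azumaya algebras were introduced by To\"en \cite{To} and by Baker, Richter and Szymik \cite{BRS}, and studied further in \cite{AG}. Their complete versions appear in \cite{BRS,HL,BP}. Idempotent algebras among presentable categories are due to Lurie \cite{HA}, and are called modes in \cite{CSY}. These works study Azumaya algebras over a given category, or particular modes, whereas here the category itself is the unknown. Our local argument is modelled on the henselian form of Zariski's Main Theorem, and our gluing argument on Rydh's \'etale envelope \cite{Ry}. We do not compute the Brauer groups of the categories that occur. Over a non-noetherian ring, or over the sphere with no bound on the height, only the results of Section~\ref{se:2} are claimed.

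\section{Preliminaries}

\subsection*{Linear categories}
Let $k$ be an $\EE_\infty$-ring, for instance a commutative ring. An algebra is an $\EE_1$-algebra over $k$, which is a dg algebra if $k$ is a ring. All tensor products and $\Hom$'s are derived, and are over $k$ if unadorned. We write $D(A)$ for the stable $\infty$-category of left $A$-modules, $A^e=A\ot A^{\rm op}$, and $\Bb_A=D(A^e)$.

Let $\Cat_k$ be the $\infty$-category of presentable $D(k)$-linear categories and colimit preserving linear functors, with tensor product $\bt$. We use the following facts from \cite[\S4.8, \S7.1]{HA}. We have $D(A)\bt D(B)=D(A\ot B)$. A linear category with a compact generator $c$ is equivalent to $D(\End(c)^{\rm op})$. The category $D(A)$ is dualizable, with dual $D(A^{\rm op})$ and endomorphism algebra $(\Bb_A,\ot_A)$. The evaluation is Hochschild homology $HH:\Bb_A\to D(k)$, and the coevaluation is
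$$F:D(k)\to\Bb_A,\qquad F(V)=A\ot V.$$
The right adjoint of $F$ is the invariants functor $G=\Hom_{A^e}(A,-)$.

\subsection*{Idempotent algebras}
An object $\Cc$ of $\Cat_k$ with a functor $D(k)\to\Cc$ is \emph{idempotent} if the induced functor $\Cc\to\Cc\bt\Cc$ is an equivalence. By \cite[\S4.8.2]{HA}, $\Cc$ is then a commutative algebra, and $\Cc\bt-$ is a symmetric monoidal localization of $\Cat_k$ onto the $\Cc$-modules. So being a $\Cc$-module is a property. It is preserved by limits and by tensoring with any object. Two idempotent algebras that are modules over each other are uniquely equivalent. A smashing localization of $\Cc$, that is, the category of modules over an idempotent algebra object of $\Cc$, is again idempotent.

An algebra $A$ is \emph{Azumaya over} $\Cc$ if $D(A)$ is an invertible $\Cc$-module. For $\Cc=D(k)$ this is the notion of \cite{To,AG}.

A commutative algebra $E$ in a stable presentably symmetric monoidal category is \emph{descendable} if the thick tensor ideal generated by $E$ contains the unit.

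\begin{lemma}\label{le:idem}
Let $\Cc$ be idempotent.
\begin{enumerate}
\item For $1\le m\le\infty$, the space of $\EE_m$-algebra structures on $\Cc$ with the given unit is contractible.
\item Let $\Cc'$ be a commutative algebra in $\Cat_k$, and $E$ a descendable algebra in $\Cc'$. If $\Mod_E(\Cc')$ is a $\Cc$-module, then so is $\Cc'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Such a structure is an $\EE_m$-algebra in $\Cc$-modules whose unit map is an equivalence, that is, an initial one.

2. By \cite[Proposition 3.22]{Ma}, $\Cc'$ is the totalization of the categories $\Mod_{E^{\ot(j+1)}}(\Cc')$, $j\ge0$. Each is a module over $\Mod_E(\Cc')$, and therefore over $\Cc$.
\end{proof}

\subsection*{Supports and completions}
We call $k$ a \emph{noetherian base} if it is a noetherian ring, or an even $2$-periodic $\EE_\infty$-ring with $\pi_0k$ regular noetherian. \'Etale $\pi_0k$-algebras lift uniquely to \'etale $k$-algebras \cite[\S7.5]{HA}, and these are again noetherian bases.

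Put $S=\Spec\pi_0k$. For $s\in S$ let $\kappa(s)\in D(k)$ be the residue field. In the periodic case it is the quotient of the localization $k_s$ by a regular system of parameters. Put $\supp V=\{s\mid V\ot\kappa(s)\ne0\}$ and $D_N(k)=\{V\mid\supp V\subset N\}$. The following is proved in \cite{Ne} for rings, and in \cite[Theorem 1.3, Corollary 1.4, \S3]{DS} in the periodic case.

\begin{itemize}
\item[(S)] $V\ot\kappa(s)$ is a sum of shifts of $\kappa(s)$. The localizing subcategories of $D(k)$ are the $D_N(k)$ for $N\subset S$, and $D_N(k)$ is generated by the $\kappa(s)$ with $s\in N$. Its inclusion has a colimit preserving right adjoint $\Gamma_N$ if and only if $N$ is stable under specialization.
\end{itemize}

Let $T\subset S$ be closed, and let $N\subset T$ be stable under generization in $T$. Then $D_N(k)\simeq D_T(k)/D_{T\setminus N}(k)$ is idempotent, with unit the cofibre of $\Gamma_{T\setminus N}k\to\Gamma_Tk$. For two such subsets, $D_N(k)\bt D_{N'}(k)=D_{N\cap N'}(k)$.

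The completion of $V$ at $s$ is $\hat V_s=\lim_jV\ot K_j$. Here $K_j$ is the Koszul complex over $k_s$ on the $j$-th powers of minimal generators of the maximal ideal; it lies in the thick subcategory generated by $\kappa(s)$. If $k$ is a ring, one may use $\Oo_s/\mm_s^j$ instead. We have $\pi_0\hat k_s=\hat\Oo_s$. Complete $k$-modules form a full subcategory of $D(\hat k_s)$, and $\hat V_s=V\ot\hat k_s$ for perfect $V$. A map is invertible after completion if and only if it is invertible after tensoring with $\kappa(s)$.

\section{Braidings on the derived category of bimodules}\label{se:2}

In this section $k$ is arbitrary. A formula in which each variable occurs once denotes the evident morphism in the symmetric monoidal homotopy category of $D(k)$. Following \cite[Theorem 2.2]{ACM}, a \emph{canonical R-matrix} is a class $R=R^1\ot R^2\ot R^3\in\pi_0(A\ot A\ot A)$ such that
\begin{gather}
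R^1\ot aR^2\ot R^3=R^1\ot R^2\ot R^3a,\label{eq:C}\\
R^1R^2\ot R^3=R^2\ot R^3R^1=1\ot1.\label{eq:N}
\end{gather}
Thus \eqref{eq:C} says that two maps $A\to A\ot A\ot A$ are homotopic. No coherence is required.

A braiding $c$ on the homotopy category of $\Bb_A$ is \emph{linear} if $c_{V\ot M,N}$ and $c_{M,V\ot N}$ both equal $V\ot c_{M,N}$, under the canonical identifications, for all $V\in D(k)$. All $\EE_m$-structures are taken in $\Cat_k$.

\begin{theorem}\label{th:general}
For an algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ has a canonical R-matrix;
\item $A\ot A$ is a perfect left $A$-module, and the map $A^e\to\End_k(A)$, $a\ot b\mapsto(y\mapsto ayb)$, is an equivalence;
\item $\Bb_A$ is idempotent;
\item $\ot_A$ extends to an $\EE_\infty$-structure on $\Bb_A$;
\item $\ot_A$ extends to an $\EE_2$-structure on $\Bb_A$;
\item the homotopy category of $\Bb_A$ has a linear braiding.
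\end{enumerate}
In this case $F$ is essentially surjective, the R-matrix and the linear braiding are unique, and for $2\le m\le\infty$ the space of $\EE_m$-structures extending $\ot_A$ is contractible.
\end{theorem}

We call such an algebra \emph{braided}. By (3), this property is preserved by any base change $k\to k'$.

\begin{proof}
Put $\Mm=D(A)$ and $\Bb=\Bb_A$. Let $P=A\ot A$ be the free bimodule. For $N\in\Mm$ consider the natural map
$$\Phi_N:A\ot N\to\Hom_k(A,N),\qquad\Phi_N(b\ot n)(y)=byn.$$

$\ul{(1)\Rightarrow(2)}$. Define $\Psi_N(g)=R^3\ot R^1g(R^2)$. Applying \eqref{eq:C} and then \eqref{eq:N} gives
\begin{align*}
\Psi_N\Phi_N(b\ot n)&=R^3\ot R^1bR^2n=R^3b\ot R^1R^2n=b\ot n,\\
\Phi_N\Psi_N(g)(y)&=R^3yR^1g(R^2)=R^3R^1g(yR^2)=g(y).
\end{align*}
So every $\Phi_N$ is an equivalence. For $N=A$ this is the second condition in (2). It also shows that $\Hom_A(A\ot A,-)=\Hom_k(A,-)$ preserves sums of $A$-modules, which is the first.

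$\ul{(2)\Rightarrow(3)}$. The source and target of $\Phi$ preserve colimits in $N$, and $\Phi_A$ is an equivalence. Hence so is every $\Phi_N$. The action
$$\alpha:\Bb\bt\Mm=D(A^e\ot A)\to\Mm$$
sends the free module $P\bt A$ to $A\ot A$. This is a compact generator of $\Mm$, since it is perfect and has $A$ as a retract. On endomorphisms $\alpha$ induces
$$A\ot A\ot A\to\Hom_k(A,A\ot A),\qquad a\ot b\ot c\mapsto(y\mapsto a\ot byc).$$
Up to the order of the factors this is $\Phi_{A\ot A}$, with $A$ acting on the second factor. So $\alpha$ is an equivalence, and therefore so is its section
\begin{equation}\label{eq:module}
F\bt\Mm:\ \Mm\to\Bb\bt\Mm,\qquad N\mapsto A\bt N.
\end{equation}
Tensoring with the dual of $\Mm$ gives (3).

$\ul{(3)\Rightarrow(4)}$ and the assertion on $\EE_m$-structures follow from Lemma~\ref{le:idem}(1). The implications $(4)\Rightarrow(5)\Rightarrow(6)$ are clear.

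$\ul{(6)\Rightarrow(1)}$. Identify $P\ot_AP$ with $A\ot A\ot A$, and put $r=c_{P,P}(1\ot1\ot1)$. For a bimodule $M$, the counit $M\ot P\to M$ is a map of bimodules, where the first factor is regarded as a $k$-module. Naturality with respect to the counits of $M$ and $N$, together with linearity, shows that the composite of $M\ot N\to M\ot_AN$ with $c_{M,N}$ is
$$m\ot n\mapsto r^1nr^2\ot_Amr^3.$$
This map takes the same value on $ma\ot n$ and $m\ot an$. For $M=N=P$ and $m=n=1\ot1$, we find
$$r^1\ot r^2\ot ar^3=r^1a\ot r^2\ot r^3.$$
The maps $c_{A,P}$ and $c_{P,A}$ are identities, so $r^1\ot r^2r^3=r^1r^2\ot r^3=1\ot1$. Thus $r^2\ot r^3\ot r^1$ satisfies \eqref{eq:C} and \eqref{eq:N}.

Now assume (1)--(6). The coevaluation $\Bb\bt F$ of the dualizable $\Bb$-module $\Bb\bt\Mm$ is an equivalence. So this module is invertible, and its evaluation $\Bb\bt HH$ is an equivalence too. Composing with $F\bt\Bb$, we see that $F\circ HH:\Bb\to\Bb$ is an equivalence. Hence $F$ is essentially surjective.

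A linear braiding is determined on the objects $F(V)$ by $c_{A,A}={\rm id}$, so it is unique. Finally, let $A$ act on the first factor of $A\ot A$. Then $\Phi_{A\ot A}$ sends $R^3\ot R^1\ot R^2$ to the map $y\mapsto R^3yR^1\ot R^2=1\ot y$, and this determines $R$.
\end{proof}

\begin{corollary}\label{co:azumaya}
Let $\Cc$ be idempotent. An algebra $A$ is Azumaya over $\Cc$ if and only if it is braided and $\Bb_A\simeq\Cc$. Such an algebra exists if and only if $\Cc$ has a compact generator.
\end{corollary}

\begin{proof}
If $A$ is braided, then $D(A)$ is a $\Bb_A$-module by \eqref{eq:module}, and we have just seen that it is invertible. Conversely, let $D(A)$ be an invertible $\Cc$-module. Its $k$-linear endofunctors are its $\Cc$-linear endofunctors, and these form the algebra $\Cc$. For the last assertion, note that $\Bb_A$ has a compact generator, and that $\Cc$ is invertible over itself.
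\end{proof}

\begin{lemma}\label{le:compact}
Let $A$ be braided. Then $N\to GF(N)$ is an equivalence for every $A$-module $N$, and $F(A)$ is a compact generator of $\Bb_A$. There is a map $v\to A$ in $D(k)$, with $v$ perfect, such that $F(v)\to F(A)$ has a section.
\end{lemma}

\begin{proof}
The first assertion is the full faithfulness of \eqref{eq:module}, applied to the pair $A,N$. By \eqref{eq:module}, $A\bt A$ and the free module generate the same thick subcategory of $D(A^e\ot A)$. After restriction to $A^e$, the same holds for $F(A)$ and $A^e\ot A$. The latter is induced from the $A$-module $A\ot A$, so it is perfect and has $A^e$ as a retract. Thus $F(A)$ is a compact generator. To find $v$, write $A$ as a filtered colimit of perfect $k$-modules and use the compactness of $F(A)$.
\end{proof}

\begin{remarks}
1. For a flat algebra over a ring, our R-matrices are those of \cite{ACM}. The linearity in (6) is needed for uniqueness, since graded vector spaces carry braidings twisted by $q^{ij}$.

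2. Let $A$ be braided. The equivalence $\Bb_A\to\Bb_A\bt\Bb_A$ identifies $\Bb_A$ with the bimodules over the algebra $F(A)$ in $\Bb_A$. So $F(A)$ is an Azumaya algebra inside $\Bb_A$ in the classical sense, and $A=GF(A)$ is its algebra of global sections.

3. Suppose also that $A$ is smooth, that is, compact in $\Bb_A$. Then the unit is a compact generator, so $\Bb_A=D(C)$ for the derived centre $C=G(A)$, and $C\ot C\simeq C$. Over any base, the smooth braided algebras are therefore the derived Azumaya algebras over idempotent $k$-algebras.
\end{remarks}

\section{The branches of a braided algebra}\label{se:3}

In this section $k$ is a noetherian base, $A$ is braided, and $Y=\supp A\subset S$.

\begin{lemma}\label{le:complete}
Let $v\to A$ be as in Lemma~\ref{le:compact}. For every $s\in S$ the map $\hat v_s\to\hat A_s$ has a section. In particular, $\hat A_s$ is a perfect $\hat k_s$-module.
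\end{lemma}

\begin{proof}
If $s\notin Y$, then $\hat A_s=0$. Let $s\in Y$ and $V\in D(k)$. By (S), $V\ot\kappa(s)$ is a retract of a shift of the $A$-module $A\ot V\ot\kappa(s)$. By Lemma~\ref{le:compact}, the unit ${\rm id}\to GF$ is therefore invertible on $V\ot\kappa(s)$, and hence on $V\ot K_j$. Thus
$$\hat V_s\simeq\lim_jG(F(V)\ot K_j),$$
naturally in $V$. So completion at $s$ factors through $F$, and the section of $F(v)\to F(A)$ gives the one we want.
\end{proof}

The \emph{branch} of $A$ at $s$ is the closed subset
$$\beta_s(A)=\supp\hat A_s\subset\Spec\hat\Oo_s,$$
where the support is taken over $\hat k_s$. It is nonempty exactly when $s\in Y$.

The branch depends only on $\Bb_A$. Indeed, for any compact generator $c$ of $\Bb_A$, the $k$-modules $\End(c)$ and $A^e$ generate the same thick subcategory, so $\beta_s(A)$ is the support of the completion of $\End(c)$. By Corollary~\ref{co:azumaya}, we may thus write $\beta_s(\Cc)$ for any idempotent $\Cc$ with a compact generator. For example, let $N$ be stable under generization in a closed subset $T$. Then $\beta_s(D_N(k))$ is the preimage of $T$ if $s\in N$, and is empty otherwise.

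Branches are compatible with \'etale base change: if $k'$ is \'etale over $k$ and $x$ lies over $s$, then the completion of $A\ot k'$ at $x$ is $\hat A_s\ot_{\hat k_s}\hat k'_x$.

\begin{lemma}\label{le:spread}
Let $M$ be a perfect $A$-module and $s\notin\supp M$. Then $\supp M$ misses a nonempty open subset of $\overline{\{s\}}$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex on generators of the prime ideal $s$. By (S), $M\ot K\ot k_s=0$. As $M\ot K$ is a compact $A$-module, it vanishes after inverting a single $f\notin s$. The support of $K[f^{-1}]$ is the open subset $f\ne0$ of $\overline{\{s\}}$, and (S) shows that $\supp M$ misses it.
\end{proof}

By an \emph{\'etale neighbourhood} of $s$ we mean an \'etale $k$-algebra $k'$ such that $U=\Spec\pi_0k'$ has exactly one point $u$ over $s$, with the same residue field as $s$. Then $U\to S$ is an isomorphism over a nonempty open subset of the reduced scheme $\overline{\{s\}}$.

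\begin{proposition}\label{pr:chart}
Let $s\in Y$. There are an \'etale neighbourhood $k'$ of $s$, a closed subset $T\subset U$, and a subset $N\subset T$ that contains $u$ and is stable under generization in $T$, with the following properties.
\begin{enumerate}
\item As a $k'$-linear tensor category, $D_N(k')$ is a smashing localization of $\Bb_A\bt D(k')$.
\item If $x\in N$ lies over $t\in S$, then $T$ and $\beta_t(A)$ have the same preimage in $\Spec\hat\Oo_x$.
\item There is a nonempty open subset $O\subset\overline{\{s\}}$ such that $N$ contains every point of $U$ over $O\cap Y$.
\end{enumerate}
\end{proposition}

We call $(U,T,N)$ a \emph{chart} at $s$. Its pullback to a smaller \'etale neighbourhood is again a chart.

\begin{proof}
We first approximate $A$ by a perfect module. The algebra $\Lambda=\pi_0\End(v)$ is finite over $\pi_0k$. By Lemma~\ref{le:complete} there is an idempotent $e\in\Lambda\ot_{\pi_0k}\hat\Oo_s$ whose image in $\hat v_s$ maps isomorphically to $\hat A_s$. In a finite algebra over a henselian local ring, idempotents lift modulo the maximal ideal \cite{Az}. So there is an idempotent $e'\in\Lambda\ot_{\pi_0k}\Oo_s^h$ that agrees with $e$ modulo $\mm_s$. It is defined over some \'etale neighbourhood $k'$.

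Let $w$ be the image of $e'$ in $v\ot k'$. Since $e$ and $e'$ act in the same way on $\pi_*(v\ot\kappa(s))$, the map $w\to A\ot k'$ is invertible after tensoring with $\kappa(u)$ over $k'$.

Replace $k$ by $k'$, and $s$ by $u$. We now have a map $w\to A$ with $w$ perfect, whose cofibre $q$ satisfies $s\notin\supp q$. Put
$$T=\supp w,\qquad N=Y\setminus\supp q.$$
Then $s\in N\subset T$. For $x\in N$ we have $\hat w_x\simeq\hat A_x$, which gives (2). The $A$-module $A\ot q$ is perfect, by Theorem~\ref{th:general}(2), and its support is $Y\setminus N$. So (3) follows from Lemma~\ref{le:spread}. It remains to prove (1), and that $N$ is stable under generization in $T$.

Since $F$ is essentially surjective, every localizing subcategory of $\Bb_A$ is a tensor ideal. Since $F(A)$ is a generator, $F(q)$ and $F(A\ot q)$ generate the same localizing subcategory $\mathcal I$. The object $F(A\ot q)$ is compact: this holds for $F(A)\ot w$, and for $F(A)\ot A$, which is a retract of $F(A)\ot v$. Hence $\Cc=\Bb_A/\mathcal I$ is a smashing localization of $\Bb_A$, and in particular it is idempotent. Consider
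$$H:D_T(k)\subset D(k)\xrightarrow{\ F\ }\Bb_A\to\Cc.$$
It takes the compact generator $w$ to the image of $F(A)$, which is a compact generator of $\Cc$. So the right adjoint $H'$ of $H$ preserves colimits. It is linear, because $D(k)$ is generated by its unit.

The subcategory $\Cc\bt D_T(k)\subset\Cc$ contains the generator $H(w)$, so it is all of $\Cc$. By idempotence, $\Cc\bt H$ is therefore an equivalence. So the counit $HH'\to{\rm id}_\Cc$ becomes invertible after applying $\Cc\bt-$. But $\Cc\bt-$ does not change $\Cc$ or its linear endofunctors. Thus the counit is invertible, and $H$ is a localization with a colimit preserving right adjoint.

We compute its kernel. Let $x\in T$. If $x\notin Y$, then $F(\kappa(x))=0$. If $x\in\supp q$, then $F(\kappa(x))\in\mathcal I$ by (S). If $x\in N$, then $F(\kappa(x))$ annihilates $\mathcal I$ but not itself, so it does not lie in $\mathcal I$. Hence $\ker H=D_{T\setminus N}(k)$.

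The inclusion of $\ker H$ in $D_T(k)$, and so in $D(k)$, has a colimit preserving right adjoint. By (S), $T\setminus N$ is stable under specialization. Moreover $\Cc\simeq D_N(k)$ in $\Cat_k$. These two idempotent algebras are then modules over each other, so they are equivalent as algebras.
\end{proof}

\begin{theorem}\label{th:compare}
Let $A$ and $A'$ be braided algebras over a noetherian base. If $\beta_s(A)\subset\beta_s(A')$ for all $s\in S$, then $\Bb_A$ is a $\Bb_{A'}$-module. In particular, $\Bb_A\simeq\Bb_{A'}$ if and only if $A$ and $A'$ have the same branches.
\end{theorem}

\begin{proof}
Call a commutative algebra $E$ in $\Bb_A$ \emph{good} if $\Mod_E(\Bb_A)$ is a $\Bb_{A'}$-module. We claim that for every $s\in S$ there are a good $E$ and a nonempty open subset $O\subset\overline{\{s\}}$ such that
\begin{equation}\label{eq:good}
F(\kappa(x))\xrightarrow{\ \sim\ }E\ot\kappa(x)\qquad\mbox{for all }x\in O.
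\end{equation}
For $s\notin Y$, take $E=0$ and apply Lemma~\ref{le:spread} to $M=A$.

Let $s\in Y$. By hypothesis $Y\subset\supp A'$. Choose charts $(U,T,N)$ for $A$ and $(U,T',N')$ for $A'$ on a common \'etale neighbourhood $k'$. By Proposition~\ref{pr:chart}(2) and the faithful flatness of completion, we can shrink $U$ so that $T\subset T'$. Then $N\cap N'$ is stable under generization in $T$. So
$$D_{N\cap N'}(k')=D_N(k')\bt_{D(k')}D_{N'}(k')$$
is a smashing localization of $D_N(k')$, and hence of $\Bb_A\bt D(k')=\Mod_{F(k')}(\Bb_A)$. It is therefore $\Mod_E(\Bb_A)$ for an idempotent $F(k')$-algebra $E$. It is also a module over $D_{N'}(k')$, and hence over $\Bb_{A'}$. Thus $E$ is good.

Choose $O$ so small that $U\to S$ is an isomorphism over $O$, and that Proposition~\ref{pr:chart}(3) holds for both charts. If $x\in O\setminus Y$, both sides of \eqref{eq:good} vanish. If $x\in O\cap Y$, then $\kappa(x)\simeq k'\ot\kappa(x)=\kappa(x')$ for a point $x'\in N\cap N'$. In particular, the object $F(\kappa(x'))$ is not killed by the localization. The fibre of $F(k')\to E$ has the form $F(V)$ with $V\in D(k')$, by Theorem~\ref{th:general} applied over $k'$. So the fibre of \eqref{eq:good} is a sum of shifts of $F(\kappa(x'))$, and it is killed by the localization. The sum must be empty. This proves the claim.

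Let $\mathcal J$ be the thick tensor ideal of $\Bb_A$ generated by all good algebras. We show by noetherian induction that $F(\Gamma_Ck)\in\mathcal J$ for every closed $C\subset S$. Apply the claim to a generic point of $C$, and shrink $O$ so that it is open in $C$. The cofibre $Q$ of $\Gamma_{C\setminus O}k\to\Gamma_Ck$ lies in $D_O(k)$. By (S) and \eqref{eq:good}, we have $F(Q)\simeq E\ot Q\in\mathcal J$. This completes the induction.

For $C=S$ we find that $\mathcal J$ contains the unit. Only finitely many good algebras are needed for this, and their product is good and descendable. Lemma~\ref{le:idem}(2) now applies.
\end{proof}

\section{Azumaya algebras and monomorphisms of schemes}

In this section $k$ is a noetherian ring and $S=\Spec k$. A \emph{monomorphic pair} $(T,Z)$ consists of a reduced scheme $T$ with a finite type monomorphism $T\to S$, and a subset $Z\subset T$ stable under generization. Two pairs are \emph{equivalent} if there is an $S$-isomorphism between open neighbourhoods of $Z$ and $Z'$ that carries $Z$ onto $Z'$. For $z\in T$ over $s$, the map $\hat\Oo_s\to\hat\Oo_{T,z}$ is surjective.

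Since $T\to S$ is unramified, $T$ is a closed subspace of an algebraic space $U$ that is \'etale and of finite type over $S$ \cite[Theorem 1.2]{Ry}. Let $D_T(U)$ be the category of quasi-coherent complexes on $U$ that are acyclic outside $T$. By the equivalence between torsion and complete modules \cite{DG}, this is the derived category of the formal completion along $T$. Let $\mathcal L$ be the colimit of the idempotent algebras $Rj_*\Oo_W$, where $j:W\to U$ runs over the open neighbourhoods of $Z$. We put
$$\Dd(T,Z)=\Mod_{\mathcal L}(D_T(U)).$$

\begin{proposition}\label{pr:pair}
The category $\Dd(T,Z)$ is idempotent and has a compact generator. Its branch at $s$ is $\Spec\hat\Oo_{T,z}$ if $s$ is the image of $z\in Z$, and is empty if $s$ is not in the image of $Z$. It does not depend on $U$.
\end{proposition}

\begin{proof}
By \cite[Theorem A and \S4]{HR}, $D(U)$ and $D_T(U)$ are each generated by one perfect complex. In particular $D(U)$ is dualizable, so $D(U)\bt-$ preserves limits. By \'etale descent from the case where one factor is affine, $D(U)\bt D(U)=D(U\times_SU)$. Hence
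$$D_T(U)\bt D_T(U)=D_{T\times_ST}(U\times_SU).$$
The diagonal of $U$ is open, and it contains $T\times_ST=T$. So the multiplication of $D_T(U)$, which is restriction to the diagonal, is an equivalence. Thus $D_T(U)$ is idempotent, and so is its smashing localization $\Dd(T,Z)$.

Let $\mathcal K$ be a perfect generator of $D_T(U)$; its support is $T$. Then $c=\mathcal K\ot\mathcal L$ is a compact generator of $\Dd(T,Z)$, and $\End(c)=R\Gamma(U,\mathcal K^\vee\ot\mathcal K\ot\mathcal L)$. We compute $\End(c)\ot\Oo_s/\mm_s^j$ by base change. The pullback of $U$ to $\Oo_s/\mm_s^j$ is a finite disjoint union of local artinian schemes. At most one of them meets $T$, and that one is $\Spec\Oo_s/\mm_s^j$. On it, $\mathcal L$ restricts to the structure sheaf if its point $z$ lies in $Z$, and to zero otherwise.

In the first case, the completion of $\End(c)$ is the pullback of $\mathcal K^\vee\ot\mathcal K$ along the section $\Spec\hat\Oo_s\to U$ through $z$. Its support is $\Spec\hat\Oo_{T,z}$. In the remaining cases the completion is zero. The independence of $U$ follows from Theorem~\ref{th:compare}.
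\end{proof}

\begin{theorem}\label{th:main}
Let $k$ be a noetherian ring. The assignment $(T,Z)\mapsto\Dd(T,Z)$ is a bijection between the equivalence classes of monomorphic pairs and the equivalence classes of idempotent $k$-linear categories with a compact generator.

Consequently, for a dg algebra $A$ over $k$ the following are equivalent:
\begin{enumerate}
\item the derived category of $A$-bimodules is braided;
\item $A$ is Azumaya over $\Dd(T,Z)$ for some monomorphic pair $(T,Z)$.
\end{enumerate}
In this case $\Bb_A\simeq\Dd(T,Z)$, the pair is unique up to equivalence, and $Z$ maps bijectively onto $\supp A$. Every pair occurs.
\end{theorem}

\begin{proof}
Equivalent pairs have the same branches, so the assignment is well defined by Theorem~\ref{th:compare}. By Corollary~\ref{co:azumaya} it is enough to show that it is bijective.

\ul{Surjectivity}. Let $A$ be braided, with support $Y$. We must construct a pair with the branches of $A$. Noetherian induction, using Lemma~\ref{le:spread} and Proposition~\ref{pr:chart}(3), gives finitely many charts whose subsets $N$ together map onto $Y$. Let $(U_0,T_0,N_0)$ be their disjoint union.

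Let $\mathcal R\subset U_0\times_SU_0$ be the largest open subset on which the two preimages of $T_0$ coincide. The projections are \'etale, hence open, so $\mathcal R$ is an \'etale equivalence relation. The quotient $U=U_0/\mathcal R$ is an algebraic space, \'etale and of finite type over $S$. By construction $T_0$ is the preimage of a closed subset $T\subset U$, to which we give the reduced structure. The image $Z$ of $N_0$ is stable under generization in $T$, because generizations lift along the \'etale map $T_0\to T$.

Let $y\in U_0\times_SU_0$ be a point over $s$ whose two projections lie in $N_0$. By Proposition~\ref{pr:chart}(2), both preimages of $T_0$ in $\Spec\hat\Oo_y$ equal the preimage of $\beta_s(A)$. They therefore coincide near $y$, and $y\in\mathcal R$. So every point of $U\times_SU$ whose two projections lie in $Z$ is on the diagonal.

The complement of the diagonal in $T\times_ST$ is closed and has finitely many generic points. Each of them has a projection outside $Z$, and the closure of this projection does not meet $Z$. Remove these finitely many closures from $U$. Now the diagonal of the unramified morphism $T\to S$ is surjective, so $T\to S$ is a monomorphism. It is separated and quasi-finite, so $T$ is a scheme \cite[Tag 0418]{St}.

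By Propositions~\ref{pr:chart}(2) and~\ref{pr:pair}, $\Dd(T,Z)$ has the same branches as $A$. Theorem~\ref{th:compare} gives $\Bb_A\simeq\Dd(T,Z)$.

\ul{Injectivity}. Suppose that $(T,Z)$ and $(T',Z')$ give the same branches. Then $Z$ and $Z'$ have the same image in $S$, so both are identified with a subset $Z''$ of $T''=T\times_ST'$. Let $z\in Z''$. The map $\Oo^h_{T,z}\to\Oo^h_{T'',z}$ is surjective, since $T''\to T$ is a finite type monomorphism. Equality of the branches says that it induces a bijection on spectra after completion. Its kernel is therefore nilpotent, and hence zero, since $\Oo^h_{T,z}$ is reduced.

So the monomorphism $T''\to T$ is \'etale, and thus an open immersion, near $Z''$. The same holds for $T''\to T'$, and the pairs are equivalent.
\end{proof}

\begin{corollary}\label{co:field}
A nonzero dg algebra over a field is braided if and only if it is quasi-isomorphic to $\End_\Delta(V)$, where $\Delta$ is a finite dimensional central division algebra and $V$ is a nonzero finite dimensional graded $\Delta$-vector space.
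\end{corollary}

\begin{proof}
The only pair with $Z\ne\emptyset$ is $(S,S)$. By \cite{To}, the derived Azumaya algebras over a field are the dg algebras that are Morita equivalent to such a $\Delta$. These are the endomorphism algebras of the compact generators of the derived category of $\Delta$.
\end{proof}

\begin{corollary}
Let $k$ be a Dedekind domain. The braided categories $\Bb_A$ are exactly the products
$$D(k')\times D_{\{\pp_1\}}(k)\times\dots\times D_{\{\pp_r\}}(k),\qquad r\ge0,$$
where $k'$ is zero or a ring between $k$ and its fraction field, and the $\pp_i$ are distinct maximal ideals with $\pp_ik'=k'$.
\end{corollary}

\begin{proof}
A reduced quotient of a henselian discrete valuation ring is the ring itself or its residue field. So $T$ is the disjoint union of an open subscheme of $S$ and finitely many closed points outside it. The part of $Z$ in this open subscheme is $\Spec k'$.
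\end{proof}

\begin{example}\label{ex:p}
Over $\ZZ$, the algebra $A=\ZZ/p$ violates Theorem~\ref{th:general}(2): $\End_\ZZ(A)$ has homology in degree $-1$, while $A^e$ does not. On the other hand, $\ZZ/p$ is a compact generator of $D_{\{p\}}(\ZZ)$. So $A=\End_\ZZ(\ZZ/p)$ is braided, and $\Bb_A$ is the category of $p$-complete complexes. The algebra $\ZZ[1/p]\times\End_\ZZ(\ZZ/p)$ is braided as well. It has the same support as $\ZZ$, but a smaller branch at $p$.
\end{example}

\begin{example}\label{ex:node}
Let $k=\mathbb C[x,y]/(y^2-x^3-x^2)$. Let $T=\mathbb A^1\setminus\{-1\}$, mapping to $S$ by $t\mapsto(t^2-1,\,t^3-t)$. This is the normalization with one of the two points over the node removed. It is a bijective monomorphism from a connected curve. Let $A$ be Azumaya over $\Dd(T,T)$.

Then $A$ has full support, so $F$ is conservative by (S). By Corollary~\ref{co:field}, every fibre of $A$ is a nonzero graded matrix algebra over a central division algebra. Moreover $A^e\simeq\End_k(A)$. Nevertheless $F$ is not an equivalence, because the branch of $A$ at the node is only one of the two components of the completed local ring.

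Hence $A$ is not a derived Azumaya algebra over $k$, and $G$ is not fully faithful. In other words, the idempotent algebra $\Bb_A$ is not a Bousfield localization of $D(k)$. By contrast, $G$ is fully faithful for the free algebras with a canonical R-matrix treated in \cite[Theorem 2.6]{ACM}.
\end{example}

\section{Ring spectra of bounded height}

Fix a prime $p$ and let $k=L_nS^0$ be the $E_n$-local sphere. Its algebras are the $E_n$-local $\EE_1$-ring spectra. For an interval $I=[a,b]\subset\{0,\dots,n\}$, let $\Ss_I$ be the category of $K(a)\vee\dots\vee K(b)$-local spectra. It is equivalent to the kernel of $L_{a-1}$ on $E_b$-local spectra. It is idempotent, and the localization of a finite spectrum of type $a$ is a compact generator \cite{HS,He}. If $I\cap J=\emptyset$, then $\Ss_I\bt\Ss_J=0$. So a product of such categories over disjoint intervals is idempotent too.

For $n\ge1$, let $E$ be a Lubin--Tate spectrum of height $n$. It is a noetherian base, with $\pi_0E=W[[u_1,\dots,u_{n-1}]]$. Put $u_0=p$, and let $V_a\subset\Spec\pi_0E$ be the irreducible closed subset defined by $u_0,\dots,u_{a-1}$. Thus $V_0$ is the whole spectrum and $V_n=\{\mm\}$; we put $V_{n+1}=\emptyset$. On $E$-modules, $L_{a-1}$ is localization away from $V_a$. Hence
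\begin{equation}\label{eq:interval}
\Ss_{[a,b]}\bt D(E)=D_{V_a\setminus V_{b+1}}(E).
\end{equation}
By the theorem of Hopkins and Ravenel, $E$ is descendable over $k$ \cite[Theorem 4.18]{Ma}.

\begin{theorem}\label{th:chromatic}
The idempotent $L_nS^0$-linear categories with a compact generator are exactly the products $\Ss_{I_1}\times\dots\times\Ss_{I_r}$, where $r\ge0$ and the $I_j$ are pairwise disjoint intervals in $\{0,\dots,n\}$. The set of intervals is unique. Consequently an $E_n$-local ring spectrum is braided if and only if it is Azumaya over such a product.
\end{theorem}

\begin{proof}
For $n=0$ the base is $\mathbb Q$, and Theorem~\ref{th:main} applies. Let $n\ge1$. By \eqref{eq:interval}, the branches over $E$ of such a product determine the intervals, which proves uniqueness.

Let $A$ be braided. By induction on $n$, $\Bb_{L_{n-1}A}$ is the product attached to a family of disjoint intervals in $\{0,\dots,n-1\}$. The map $A\ot E\to L_{n-1}A\ot E$ is invertible after completion at any $s\ne\mm$. So for these $s$, the branch $\beta_s(A\ot E)$ is the preimage of $V_a$ if $s\in V_a\setminus V_{b+1}$ for an interval $[a,b]$ of the family, and is empty if there is no such interval. In the first case we write $a=a(s)$.

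We now modify the family so that it also gives the correct branch at $\mm$. If that branch is empty, no change is needed. Otherwise choose a chart for $A\ot E$ at $\mm$. Since $\pi_0E$ is henselian, we may take $E$ itself as the \'etale neighbourhood. Then $N=T$, because $N$ contains the closed point. So $T$ gives the branch of $A\ot E$ at every point of $T$.

If $T=\{\mm\}$, add the interval $[n,n]$ to the family. If not, then near each $s\in T\setminus\{\mm\}$ the set $T$ agrees with $V_{a(s)}$, and so $T\supset V_{a(s)}$ by irreducibility. Hence $T=V_a$, where $a\le n-1$ is the least of the $a(s)$. At the generic point $s$ of $V_{n-1}$, the sets $V_a$ and $V_{a(s)}$ agree locally, so $a(s)=a$. Thus $[a,n-1]$ belongs to the family, and we replace it by $[a,n]$.

Let $\Cc$ be the product attached to the resulting family. Then $\Cc\bt D(E)$ and $\Bb_A\bt D(E)$ have the same branches, so they are equivalent by Theorem~\ref{th:compare}. Since $E$ is descendable, Lemma~\ref{le:idem}(2) shows that $\Bb_A$ is a $\Cc$-module and that $\Cc$ is a $\Bb_A$-module. Therefore $\Bb_A\simeq\Cc$, and Corollary~\ref{co:azumaya} completes the proof.
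\end{proof}

\end{document}
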